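# Toroidal compactifications of deep ball quotients have Stein universal covers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarem proved that the toroidal compactification of a sufficiently deep arithmetic ball quotient has Stein universal cover. We give a short proof by writing down a strictly plurisubharmonic exhaustion. The proof uses no arithmetic and applies to all non-uniform lattices in $\mathrm{PU}(n,1)$.

## 1. Introduction

Let $n\ge2$ and let $\mathbb B$ be complex hyperbolic $n$-space, with sectional curvatures in $[-4,-1]$. Let $\Gamma<\mathrm{PU}(n,1)$ be a torsion-free non-uniform lattice whose parabolic elements are unipotent. Then $\mathbb B/\Gamma$ has a smooth toroidal compactification $X_\Gamma$, obtained by adding a complex torus at each cusp.

**Theorem A.** *Every non-uniform lattice $\Gamma_0<\mathrm{PU}(n,1)$ has a finite index subgroup $\Gamma'$ such that, for every finite index subgroup $\Gamma<\Gamma'$, the universal cover of $X_\Gamma$ is Stein.*

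**Previous results.** Hummel and Schroeder [HS] showed that $X_\Gamma$ has a Riemannian metric of nonpositive curvature when $\Gamma$ is deep enough. For arithmetic $\Gamma_0$, Theorem A is due to Eyssidieux [E] when $n=2$, and to Sarem [S, Theorem 5] for all $n$. It verifies Shafarevich's holomorphic convexity conjecture for these manifolds. Counterexamples to the general conjecture have recently been announced [O].

Sarem's proof is the only one I know in all dimensions. It starts from Shimura's automorphic one-forms, and uses commensurators and the classification of non-uniform arithmetic lattices to control the Albanese map. It then uses the projectivity of $X_\Gamma$, Napier's convexity theorem for positive line bundles, Cartan's Theorem B and a gluing argument. It also needs the Hummel–Schroeder metric, to show that the boundary tori are $\pi_1$-injective.

**What is new.** Of these ingredients we keep only the metric. Our exhaustion is
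$$\Phi=\sqrt{1+\operatorname{dist}(o,\cdot)^2}+\psi ,$$
where $\psi$ is an explicit bounded function supported in the cusps. This also removes the arithmeticity hypothesis, which to my knowledge is new.

If the metric were Kähler, the first term alone would suffice; this is Wu's theorem (see [GW]). But no nonpositively curved metric on $X_\Gamma$ is Kähler [S, Theorem 1], and the introduction of [E] remarks that the methods of [HS] do not seem able to give Steinness.

Our observation is that a symmetry forces the non-Kähler error term to vanish along the boundary tori. The error is therefore dominated by the Levi form of the norm function on their negative normal bundles. That Levi form decays exponentially as one leaves the cusp, so the correction can be cut off at negligible cost. (A CAT(0) distance function with a bounded correction also appears in [HW, Proposition 5], for a metric that is Kähler off a divisor.)

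Section 2 fixes notation and Section 3 proves the theorem. Section 4 constructs the Hummel–Schroeder metric from scratch. An appendix, not needed for Theorem A, recovers the two curvature theorems of [S].

Besides textbook Riemannian geometry and the standard description of cusps, we use two classical facts.

* **(F1)** A lattice in $\mathrm{PU}(n,1)$ is residually finite (Malcev). It has a torsion-free finite index subgroup whose parabolic elements are unipotent (Selberg; Hummel [H]).
* **(F2)** A complex manifold with a continuous strictly plurisubharmonic exhaustion is Stein (Grauert; Narasimhan [N]). Here *strictly* means that in local coordinates $\xi$ near each point, the function remains plurisubharmonic after subtracting $\varepsilon|\xi|^2$, for some $\varepsilon>0$.

Throughout, $J$ is the complex structure. The Levi form of a function $\phi$ on a real tangent vector $w$ is
$$L\phi(w)=-d(d\phi\circ J)(w,Jw)=4\sum\phi_{j\bar k}\,w_j\bar w_k .$$
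We fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

## 2. One model for all cusps

For $(z,v)\in\mathbb C\times\mathbb C^{n-1}$, put
$$s=|z|\,e^{|v|^2/2},\qquad \Omega=\{s<1\},\qquad \Omega^*=\{0<s<1\}.$$
Define $\tau:\Omega\to[-\infty,\infty)$ by $s=\exp(-\tfrac12e^{-2\tau})$. Let $G$ be the group of biholomorphisms of $\Omega$ generated by $-\mathrm{id}$ and the maps
$$(z,v)\longmapsto\big(e^{i\vartheta-v\cdot\bar c-|c|^2/2}z,\ v+c\big),\qquad \vartheta\in\mathbb R,\ c\in\mathbb C^{n-1}.\tag{1}$$
It preserves $s$, and every orbit meets the disc $\{v=0\}$.

On $\Omega^*$ define $G$-invariant forms $\eta$ and $\theta=\operatorname{Im}\eta$ by
$$\eta=\partial\log s^2=\frac{dz}z+\sum\bar v_j\,dv_j=\frac{ds}s+i\theta .$$
If $v_j=x_j+iy_j$, then $d\theta=2\sum dx_j\wedge dy_j$.

We recall the construction of $X_\Gamma$ [HS]. Given a cusp, use the Siegel model $\mathbb B=\{2\operatorname{Re}\zeta+|v|^2<0\}$ with that cusp at infinity. The cusp group $P$ is a lattice in the Heisenberg group. After a dilation $(\zeta,v)\mapsto(\lambda^2\zeta,\lambda v)$, its centre $Z$ is generated by $\zeta\mapsto\zeta+2\pi i$. Then $z=e^\zeta$ identifies $\mathbb B/Z$ with $\Omega^*$.

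The group $\Lambda=P/Z$ acts by maps (1), with $c$ running through a lattice of $\mathbb C^{n-1}$. The cusp is compactified by adding the torus $\{s=0\}/\Lambda$.

The complex hyperbolic metric has potential $2\tau=-\log(-2\operatorname{Re}\zeta-|v|^2)$. Thus
$$g_{\rm hyp}=\tfrac12L\tau=d\tau^2+e^{2\tau}|dv|^2+e^{4\tau}\theta^2 .\tag{2}$$
In particular, the central circles at level $\tau$ have length $2\pi e^{2\tau}$.

Call $\Gamma$ **$r$-deep** if $X_\Gamma$ is defined and the sets $\{\tau<r\}/\Lambda$, one for each cusp, embed disjointly in $X_\Gamma$. Whenever $X_\Gamma$ is defined, this holds for some $r\in\mathbb R$.

**Lemma 1.** *For every $r$, every non-uniform lattice $\Gamma_0$ has a finite index subgroup $\Gamma'$ all of whose finite index subgroups are $r$-deep.*

*Proof.* By (F1) we may assume that $\Gamma_0$ is $r_0$-deep for some $r_0$. Let $\gamma_1,\dots,\gamma_k$ generate the centres of its cusp groups, one for each cusp. Choose $N$ with $r_0+\frac12\log N\ge r$. By (F1) there is a finite index normal subgroup $\Gamma'$ containing no $\gamma_i^p$ with $1\le p<N$.

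Let $\Gamma<\Gamma'$ have finite index. The centre of each cusp group of $\Gamma$ is generated by a $\Gamma_0$-conjugate of some $\gamma_i^p$ with $p\ge N$. On a given horosphere the central circles become $p$ times longer, so $\tau$ increases by $\frac12\log p$. The preimages of the disjoint cusp neighbourhoods of $\mathbb B/\Gamma_0$ therefore show that $\Gamma$ is $r$-deep. ∎

So Theorem A follows from the next statement.

**Theorem B.** *There is a number $r$, depending only on $n$, such that $X_\Gamma$ has Stein universal cover whenever $\Gamma$ is $r$-deep.*

## 3. Proof of Theorem B

We use the Hummel–Schroeder metric in the following form, proved in Section 4.

**Lemma 2.** *There are a number $\tau_0$ and a smooth $G$-invariant Riemannian metric $g$ on $\Omega$, with sectional curvature $K\le0$, such that $g=g_{\rm hyp}$ on $\{\tau\ge\tau_0\}$.*

Consider any Riemannian metric on a complex manifold, not necessarily Hermitian. Expanding $d(d\phi\circ J)$ with its Levi-Civita connection gives
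$$L\phi(w)=\operatorname{Hess}\phi(w,w)+\operatorname{Hess}\phi(Jw,Jw)+d\phi(S(w)),\tag{3}$$
where
$$S(w)=(\nabla_{Jw}J)w-(\nabla_wJ)Jw .$$
The error $S$ is quadratic in $w$, and vanishes where the metric is Kähler. The next lemma absorbs it. Norms and $S$ refer to the metric $g$ of Lemma 2.

**Lemma 3.** *There are $R\ge\tau_0+1$ and a continuous $G$-invariant function $\psi$ on $\Omega$, smooth on $\Omega^*$, such that:*

* (a) $L\psi(w)\ge|S(w)|$ *on* $\Omega^*\cap\{\tau<R\}$;
* (b) $L\psi(w)\ge-\frac14|w|^2$ *on* $\{\tau\ge R\}$;
* (c) $\psi=0$ *on* $\{\tau\ge R+2\}$.

*Proof.* The map $-\mathrm{id}$ is a holomorphic isometry fixing the origin. At the origin we therefore have $-S(w)=S(-w)=S(w)$, so $S=0$ there.

Along the disc $\{v=0\}$, the coefficients of $S$ are smooth and compactly supported, and they vanish at $z=0$. Hence, for some $C>0$,
$$|S(w)|\le C\,|z|\,|w|^2_{\rm eucl}\qquad\text{at all points }(z,0).$$
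At such a point with $0<|z|<1$, differentiating $s=|z|e^{|v|^2/2}$ gives
$$Ls(w)=\frac{|dz(w)|^2}{|z|}+2|z|\,|dv(w)|^2\ \ge\ |z|\,|w|^2_{\rm eucl}.$$
So $|S(w)|\le C\,Ls(w)$ at these points. By $G$-invariance this holds on all of $\Omega^*$.

Now set
$$\psi=C\,\chi(\tau-R)\,(s-1),$$
with $\chi(-\infty)=1$. Then (a) and (c) hold for every $R$.

On $\{\tau\ge R\}$ we have $g=g_{\rm hyp}$ and $\psi=F(\tau)$, where
$$F(\tau)=C\chi(\tau-R)\big(\exp(-\tfrac12e^{-2\tau})-1\big).$$
There $F'$ and $F''$ are $O(e^{-2R})$, with constants independent of $R$. By (2),
$$L\psi(w)=2F'|w|^2+F''\big(d\tau(w)^2+d\tau(Jw)^2\big)\ge-(2|F'|+|F''|)\,|w|^2 .$$
So (b) holds for large $R$. ∎

The last ingredient is a standard Hessian comparison.

**Lemma 4.** *Let $Y$ be a complete simply connected Riemannian manifold with $K\le0$. Fix $o\in Y$ and put $\delta=\operatorname{dist}(o,\cdot)$ and $\rho=\sqrt{1+\delta^2}$. Then $\rho$ is a smooth exhaustion with $|d\rho|\le1$ and positive definite Hessian. If $K\le-1$ on the unit ball about $x$, then*
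$$\operatorname{Hess}\rho(w,w)\ge\tfrac12|w|^2\qquad\text{for all }w\in T_xY\text{ with }d\rho(w)=0 .$$

*Proof.* By Cartan–Hadamard, $\rho$ is smooth and proper, and clearly $|d\rho|\le1$. At $o$ its Hessian is the metric. At $x\ne o$,
$$\operatorname{Hess}\rho=\rho^{-3}\,d\delta\otimes d\delta+(\delta/\rho)\operatorname{Hess}\delta ,$$
and $\nabla\delta$ lies in the kernel of $\operatorname{Hess}\delta$.

Let $w\perp\nabla\delta$ be a unit vector at $x$. Along the geodesic from $o$ to $x$, let $j(t)$ be the norm of the Jacobi field with end values $0$ and $w$. Put $u=j'/j$. Then $\operatorname{Hess}\delta(w,w)=u(\delta)$, and the Jacobi equation gives $j''\ge-Kj$.

In particular $j$ is convex, so $u(t)\ge1/t$ and $\operatorname{Hess}\rho(w,w)\ge1/\rho$. This proves positive definiteness, and also the last claim when $\delta\le1$.

If $\delta>1$ and $K\le-1$ on the unit ball about $x$, then $u>0$ and $u'\ge1-u^2$ on $[\delta-1,\delta]$. Hence $u(\delta)\ge\tanh1$, and $\operatorname{Hess}\rho(w,w)\ge(\tanh1)/\sqrt2>\frac12$. ∎

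**Proof of Theorem B.** Take $r=R+3$. This number was chosen on the model $\Omega$, so it depends only on $n$. Let $\Gamma$ be $r$-deep.

Since $g$ and $\psi$ are $G$-invariant, they descend to each neighbourhood $\{\tau<r\}/\Lambda$. Extend them to $X_\Gamma$ by $g_{\rm hyp}$ and by $0$, and lift them to the universal cover $Y$. Then $Y$ is complete with $K\le0$, and $\psi$ is bounded. With $\rho$ as in Lemma 4,
$$\Phi=\rho+\psi$$
is a continuous exhaustion of $Y$.

Let $D\subset Y$ be the preimage of the boundary tori, and let $W\supset D$ be the preimage of the sets $\{\tau<R\}/\Lambda$. The function $\Phi$ is smooth off $D$. We check that it is strictly plurisubharmonic everywhere.

*At a point $x\notin W$.* Since $R\ge\tau_0+1$ and $|d\tau|=1$ on $\{\tau\ge\tau_0\}$, the metric is complex hyperbolic on the unit ball about $x$. So $S=0$ and $K\le-1$ there. Every complex line in $T_xY$ contains a unit vector $w$ with $d\rho(w)=0$. By (3), Lemma 4 and Lemma 3(b),
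$$L\Phi(w)\ge\tfrac12-\tfrac14>0 .$$
As $L\Phi$ is a Hermitian form, it is positive on the whole line.

*On $W\setminus D$.* By (3), Lemma 4 and Lemma 3(a), for $w\neq0$,
$$L\Phi(w)\ge\operatorname{Hess}\rho(w,w)-|S(w)|+L\psi(w)\ge\operatorname{Hess}\rho(w,w)>0.\tag{4}$$

*Near a point of $D$.* The form $\operatorname{Hess}\rho$ is continuous and positive definite across $D$. By (4), in a small coordinate ball and for small $\varepsilon>0$, the function $\Phi-\varepsilon|\xi|^2$ is plurisubharmonic off $D$. A continuous function that is plurisubharmonic off a complex hypersurface is plurisubharmonic [D, Theorem I.5.24].

By (F2), $Y$ is Stein. ∎

## 4. The metric: proof of Lemma 2

Following [HS], we consider metrics on $\Omega^*$ of the form
$$g=dt^2+f(t)^2|dv|^2+h(t)^2\theta^2,\tag{5}$$
where $f,h>0$ and $s\mapsto t$ is an increasing diffeomorphism $(0,1)\to(0,\infty)$. These metrics are $G$-invariant. Put
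$$a=f'/f,\qquad b=h'/h,\qquad q=h/f^2,\qquad m=q(b-a).$$

### The curvature of (5)

Use coordinates $(t,\arg z,v)$. Take the orthonormal frame consisting of $e_0=\partial_t$, $e_1=h^{-1}\partial_{\arg z}$, and $f^{-1}$ times the lifts of $\partial_{x_j},\partial_{y_j}$ to the complex subbundle $H=\ker\eta$. Let $U,V$ be sections of $H$ with constant coefficients in this frame. Then
$$[e_0,e_1]=-be_1,\quad [e_0,U]=-aU,\quad [e_1,U]=0,\quad [U,V]=-2q\langle JU,V\rangle e_1 .$$

Identify skew endomorphisms with bivectors by $\langle Ax,y\rangle=\langle A,x\wedge y\rangle$. Let $I$ be the endomorphism equal to $J$ on $H$ and to $0$ on $e_0,e_1$. The Levi-Civita connection matrices are
$$A_{e_0}=0,\qquad A_{e_1}=b\,e_0\wedge e_1+qI,\qquad A_U=a\,e_0\wedge U+q\,e_1\wedge JU ,$$
since these are skew and satisfy $A_xy-A_yx=[x,y]$ on the frame.

The curvature operator is $\mathcal R(x\wedge y)=x(A_y)-y(A_x)+[A_x,A_y]-A_{[x,y]}$. Using $q'=q(b-2a)$ and $[A,x\wedge y]=Ax\wedge y+x\wedge Ay$, we get
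$$\begin{aligned}
\mathcal R(e_0\wedge e_1)&=(b'+b^2)\,e_0\wedge e_1+2mI,\\
\mathcal R(e_0\wedge U)&=(a'+a^2)\,e_0\wedge U+m\,e_1\wedge JU,\\
\mathcal R(e_1\wedge U)&=(ab-q^2)\,e_1\wedge U-m\,e_0\wedge JU,\\
\mathcal R(U\wedge V)&=a^2\,U\wedge V+q^2JU\wedge JV+2\langle JU,V\rangle\,(m\,e_0\wedge e_1+q^2I).
\end{aligned}\tag{6}$$

Represent a tangent plane by a unit bivector
$$\sigma=(\lambda_0e_0+\lambda_1e_1+U)\wedge(\mu_0e_0+\mu_1e_1+V)=\alpha\,e_0\wedge e_1+e_0\wedge P_0+e_1\wedge P_1+U\wedge V,$$
where $\alpha=\lambda_0\mu_1-\lambda_1\mu_0$ and $P_i=\lambda_iV-\mu_iU$. Put $\beta=\langle JU,V\rangle$. Then $|\beta|\le|U\wedge V|\le1$ and $\langle JP_0,P_1\rangle=\alpha\beta$. Since $K(\sigma)=-\langle\mathcal R\sigma,\sigma\rangle$, formula (6) gives
$$\begin{aligned}-K(\sigma)={}&(b'+b^2)\alpha^2+(a'+a^2)|P_0|^2+(ab-q^2)|P_1|^2\\&+a^2|U\wedge V|^2+3q^2\beta^2+6m\alpha\beta .\end{aligned}\tag{7}$$

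### The choice of $f$, $h$ and $t$

Choose $t$ so that $t=s$ for small $s$, and $t=\tau$ for $\tau\ge1$. For a large $T\ge1$, set
$$f=e^t\,(1+e^{-2t})^{\chi(t/T)},\qquad h=e^{2t}\Big(\frac{1-e^{-4t}}4\Big)^{\chi(t/T)} .$$
By (2), $g=g_{\rm hyp}$ for $\tau\ge\tau_0:=2T$.

*The range $0<t\le T$.* Here $f=2\cosh t$ and $h=\sinh t\cosh t$. Therefore
$$a'+a^2=1,\qquad b'+b^2=4,\qquad ab-q^2=1+\tfrac{15}{16}\tanh^2t,\qquad m=\tfrac14 .$$
Since $|\alpha\beta|\le|P_0||P_1|$, formula (7) gives
$$-K(\sigma)\ge|P_0|^2+|P_1|^2-\tfrac32|P_0||P_1|\ge0 .$$

*The range $t\ge T$.* Here $f\ge e^t$ and $h\le e^{2t}$, so $0<q\le1$. Also $a-1$, $b-2$, $a'$ and $b'$ are $O(1/T)$, uniformly in $t$. Using $\alpha^2+|P_0|^2+|P_1|^2+|U\wedge V|^2=1$, formula (7) becomes
$$-K(\sigma)=1+(1-q^2)|P_1|^2+3(\alpha+q\beta)^2+O(1/T).$$
This is positive once $T$ is large.

*Smoothness at $s=0$.* For small $s$ we have $dt^2+s^2\theta^2=s^2|\eta|^2$ and $s^2\theta=\operatorname{Im}\partial(s^2)$. Hence
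$$g=e^{|v|^2}\Big|dz+z\sum\bar v_j\,dv_j\Big|^2+\frac{\sinh^2s\cosh^2s-s^2}{s^4}\big(\operatorname{Im}\partial(s^2)\big)^2+4\cosh^2s\,|dv|^2 .$$
The last two coefficients are convergent power series in the smooth function $s^2$. So $g$ extends smoothly across $\{z=0\}$, where it equals the positive definite form $e^{|v|^2}|dz|^2+4|dv|^2$. By continuity, the extension is $G$-invariant and has $K\le0$. ∎

This completes the proof of Theorems A and B.

## Appendix. The curvature theorems of [S]

For a Kähler metric, put $B(x,y)=\langle\mathcal R(x\wedge Jx),y\wedge Jy\rangle$. This is minus the holomorphic bisectional curvature.

**Proposition** ([S, Theorems 2 and 1]).

1. *If $\Gamma$ is $r$-deep with $r$ large enough, then $X_\Gamma$ has a Kähler metric whose bisectional curvature is nonpositive, and negative on $\mathbb B/\Gamma$.*
2. *No $X_\Gamma$ has a Kähler metric with $K\le0$.*

*Proof of 1.* We use the same type of metric as [HS] and [S]. In (5) take
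$$f=\tfrac12e^t(1+e^{-2t})^{\chi(t/T)},\qquad h=ff',\qquad \log s=-\int_t^\infty h^{-1} .$$
For large $T$, the derivatives $f',f'',f'''$ are positive on $(0,\infty)$, and hence so is $h''$.

Then $g=h^2|\eta|^2+f^2|dv|^2$ is Hermitian and $Je_0=e_1$. Its fundamental form is $\frac12d(f^2\theta)$, so it is Kähler. For $t\ge2T$ we have $h=f^2=e^{2\tau}$, so $g=g_{\rm hyp}$. For $t\le T$ we have $s=c\tanh t$ with $c>0$ constant, so $f^2$ and $h^2/s^2$ are smooth positive functions of $s^2$. Thus $g$ extends to $\Omega$, and gives a Kähler metric on $X_\Gamma$ when $r$ is large.

Here $q=a>0$ and $a'+a^2=ab-q^2=m=f''/f>0$. After multiplication by unit complex numbers, two tangent vectors of $\Omega^*$ take the form $x=\lambda e_0+U$ and $y=\mu e_0+V$, with $\lambda,\mu$ real. Then
$$x\wedge Jx=\lambda^2e_0\wedge e_1+\lambda(e_0\wedge JU-e_1\wedge U)+U\wedge JU,$$
and (6) gives
$$B(x,y)=\frac{h''}h\lambda^2\mu^2+2m|\lambda V+\mu U|^2+2a^2\big(|U|^2|V|^2+\langle U,V\rangle^2+\langle JU,V\rangle^2\big).$$
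This is positive for $x,y\ne0$. By continuity, $B\ge0$ along the tori. ∎

*Proof of 2.* This condenses the argument of [S], which uses a device of Mostow and Siu [MS]. Suppose such a metric exists. Then $B\ge0$ by the Bianchi identity.

Let $x$ be a nonzero translation-invariant vector field on a boundary torus $E$. Curvature decreases in holomorphic subbundles, so
$$L(\log|x|^2)(y)\ge2B(x,y)/|x|^2\ge0\qquad\text{for }y\in TE.$$
As $E$ is compact, $|x|$ is constant and $B(x,x)=0$.

Now let $y$ be any tangent vector of $X_\Gamma$ at a point of $E$, and put $\sigma=(x+\varepsilon y)\wedge J(x-\varepsilon y)$. The Kähler identity $\mathcal R(y\wedge Jx)=\mathcal R(x\wedge Jy)$ gives
$$0\le\langle\mathcal R\sigma,\sigma\rangle=-2\varepsilon^2B(x,y)+\varepsilon^4B(y,y)$$
for all $\varepsilon$. Hence $B(x,y)=0$.

So the Ricci form restricts to zero on $E$. Since $TE$ is trivial, the normal bundle of $E$ has zero real first Chern class. But $s^2$ defines a Hermitian metric of negative curvature on this bundle, a contradiction. ∎

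## References

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[E] P. Eyssidieux, *Orbifold Kähler groups related to arithmetic complex hyperbolic lattices*, arXiv:1805.00767.

[GW] R. E. Greene and H. Wu, *Function Theory on Manifolds Which Possess a Pole*, Lecture Notes in Math. 699, Springer, 1979.

[H] C. Hummel, *Rank one lattices whose parabolic isometries have no rotational part*, Proc. Amer. Math. Soc. 126 (1998), 2453–2458.

[HS] C. Hummel and V. Schroeder, *Cusp closing in rank one symmetric spaces*, Invent. Math. 123 (1996), 283–307.

[HW] W. Hu and P. Wu, *Projective surfaces with infinite fundamental group and trivial profinite completion*, arXiv:2611.17847.

[MS] G. D. Mostow and Y.-T. Siu, *A compact Kähler surface of negative curvature not covered by the ball*, Ann. of Math. 112 (1980), 321–360.

[N] R. Narasimhan, *The Levi problem for complex spaces II*, Math. Ann. 146 (1962), 195–216.

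[O] OpenAI, *A surface counterexample to Shafarevich holomorphic convexity* and *A projective fourfold with large fundamental group and non-Stein universal cover*, preprints, 2026, github.com/openai/math.

[S] W. Sarem, *Curvature properties and Shafarevich conjecture for toroidal compactifications of ball quotients*, arXiv preprint, June 2023; version of October 13, 2025.
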